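\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}\newcommand{\IN}{\mathbb N}\newcommand{\IZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CJ}{\mathcal J}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm C^*$}
\newcommand{\dimrokc}{\dim^{\mathrm c}_{\mathrm{Rok}}}
\DeclareMathOperator{\ad}{Ad}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
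\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{cori}[theoremi]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Absorption of model actions for amenable groups]{Rokhlin dimension: absorption of model actions for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group and $N$ a closed normal subgroup such that $G/N$ is amenable and has a residually compact approximation. We show that a $G$-action on a separable \cstar-algebra with finite Rokhlin dimension with commuting towers relative to $N$ absorbs a semi-strongly self-absorbing action as soon as its restriction to $N$ does. Szab\'o proved this when a box space of $G/N$ has finite asymptotic dimension and the model action is unitarily regular. We remove both hypotheses and show that amenability is necessary. For discrete amenable quotients, the towers can be replaced by an arbitrary free action on a compact space. We also prove that every semi-strongly self-absorbing action is unitarily regular.
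\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Rokhlin dimension was introduced by Hirshberg, Winter and Zacharias \cite{HWZ} as a flexible substitute for the Rokhlin property. Its variant with commuting towers transports tensorial absorption from a \cstar-algebra to a group action on it; see \cite{HWZ,SWZ,HSWW}. Szab\'o \cite[Theorem 4.4]{S4} gave this principle a general form within his theory of semi-strongly self-absorbing actions \cite{S1,S2,S3}. His theorem says that, for an action $\alpha$ with finite Rokhlin dimension with commuting towers relative to a normal subgroup $N\subset G$, absorption of a model action $\gamma$ can be tested on $N$.

That theorem has two further hypotheses. The model action has to be unitarily regular, and a box space associated with $G/N$ has to have finite asymptotic dimension. The box space condition also appears in \cite{SWZ} and in the recent work of Cao, Fang and Wu \cite{CFW}, which treats $\CD$-stability of crossed products for more general systems of cocompact subgroups. It implies amenability, but fails for groups of infinite asymptotic dimension, such as $\IZ\wr\IZ$ and the first Grigorchuk group.

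Our main result is that amenability is exactly what is needed. Call a sequence $(H_k)_{k\geq1}$ of discrete cocompact subgroups of a locally compact group \emph{separating} if, for every $s\in H_1\setminus\{1\}$, some $H_k$ contains no conjugate of $s$. The residually compact approximations of \cite{S4}, which are decreasing sequences of normal such subgroups with trivial intersection, are separating.

\begin{theoremi}\label{A}
Let $G$ be a second-countable, locally compact group and $N\subset G$ a closed normal subgroup. Let $(H_k)_k$ be a separating sequence in $G/N$, with preimages $G_k\subset G$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $G/N$ is amenable.
\item Let $\alpha:G\curvearrowright A$ be any action on a separable \cstar-algebra with $\dimrokc(\alpha,G_k)<\infty$ for every $k$, and let $\gamma:G\curvearrowright\CD$ be any semi-strongly self-absorbing action. If $\alpha|_N$ is $\gamma|_N$-absorbing, then $\alpha$ is very strongly cocycle conjugate to $\alpha\otimes\gamma$.
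\end{enumerate}
\end{theoremi}

In contrast to \cite{S4}, the numbers $\dimrokc(\alpha,G_k)$ need not be bounded in $k$. For trivial $N$ we obtain the following.

\begin{cori}\label{B}
Let $G$ be a second-countable, locally compact, amenable group with a separating sequence $(H_k)_k$. Let $\CD$ be a strongly self-absorbing \cstar-algebra and $\alpha:G\curvearrowright A$ an action on a separable $\CD$-stable \cstar-algebra with $\dimrokc(\alpha,H_k)<\infty$ for every $k$. Then $\alpha$ absorbs every semi-strongly self-absorbing $G$-action on $\CD$. In particular, $A\rtimes_\alpha G$ is $\CD$-stable.
\end{cori}

Theorem \ref{A} is derived from a statement that involves neither residual finiteness nor any notion of dimension. Here $F_\alpha(A)$ is the continuous part of the central sequence algebra.

\begin{theoremi}\label{C}
Let $G$ be a second-countable, locally compact group and $N$ an open normal subgroup such that $\Gamma=G/N$ is amenable. Let $\alpha:G\curvearrowright A$ be an action on a separable \cstar-algebra. Suppose that there is a unital equivariant $*$-homomorphism $C(X)\to F_\alpha(A)$ for some compact metrizable free $\Gamma$-space $X$. If $\gamma$ is a semi-strongly self-absorbing $G$-action and $\alpha|_N$ is $\gamma|_N$-absorbing, then $\alpha$ is $\gamma$-absorbing.
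\end{theoremi}

Unitary regularity is dealt with by answering a question left open in \cite{S2}.

\begin{theoremi}\label{D}
Every semi-strongly self-absorbing action of a second-countable, locally compact group is unitarily regular.
\end{theoremi}

The closest results for general amenable groups come from the classification of discrete group actions on simple \cstar-algebras, due to Gabe and Szab\'o \cite{GS} in the purely infinite case and to Gardella \cite{Ga} in the stably finite case. They imply that the Bernoulli shift of a torsion-free amenable group on $\CD$ absorbs every action on $\CD$. Combined with Lemma \ref{bernoulli} below, this would give Theorem \ref{C} for trivial $N$ and torsion-free $G$. In Theorem \ref{C}, however, $N$ is arbitrary, and $\gamma$ need not be amenable or equivariantly $\CZ$-stable. Our proof uses no classification theorem and no tracial ultrapower.

Section \ref{s2} contains the short proof of Theorem \ref{D}. In Section \ref{s3} we construct an equivariant order zero map from $\CD$ into the sequence algebra of a Bernoulli shift whose defect is infinitely small. In Section \ref{s4} we use the Higson--Kasparov theorem \cite{HK} to construct a formal difference of two representations of $\CD$ that has index one. In Section \ref{s5} we use this difference to fill the defect. Section \ref{s6} contains applications and the necessity of amenability.

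The plan of solving a problem up to a small defect and correcting it by $KK$-theory and absorption is Schafhauser's \cite{Sc}; an equivariant form is used in \cite{Ga}. The Higson--Kasparov theorem was applied to Bernoulli shifts in \cite{S6,KN}. Our smallness condition and the averaging in Lemma \ref{isom} are modelled on equivariant property (SI) \cite{MS,S5}. The Cuntz comparisons in tensor powers are in the spirit of \cite{Wi,KR}.

\section{Preliminaries}

\begin{nota}
We use the following conventions.
\begin{itemize}[leftmargin=*]
\item $G$ is a second-countable, locally compact group and $\Gamma$ is a countable discrete group. A $G$-algebra is a \cstar-algebra $E$ with a point-norm continuous action, often written $x\mapsto g(x)$.
\item $E_\infty$ denotes the \emph{continuous part} of $\ell^\infty(\IN,E)/c_0(\IN,E)$, and $E^G_\infty$ is its fixed point algebra. Sequences representing elements of $E_\infty$ are equicontinuous for the action \cite{Br}. Asymptotic invariance and equivariance are always uniform on compact subsets of the group.
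\item $F_\alpha(A)$ is the continuous part of the corrected central sequence algebra of $A$, denoted $F_{\infty,\alpha}(A)$ in \cite{S4}.
\item Order zero maps are completely positive contractions. For unital $D$, put $\hat D=\{f\in C([0,1],D)\mid f(0)\in\IC1\}$, and let $\iota\in\hat D$ be the function $\iota(t)=t$. Order zero maps $\psi$ from $D$ to a unital \cstar-algebra correspond to unital $*$-homomorphisms $\hat\psi$ on $\hat D$ via $\hat\psi(\iota a)=\psi(a)$; see \cite{WZ}.
\end{itemize}
\end{nota}

\begin{defi}[{\cite{S1,S2}}]
Two unital equivariant $*$-homomorphisms $\phi,\psi$ on a separable $G$-algebra are \emph{approximately $G$-unitarily equivalent} if $\ad(u_n)\circ\phi\to\psi$ pointwise for an asymptotically invariant sequence of unitaries $u_n$. An action $\gamma$ on a separable unital \cstar-algebra $\CD$ is \emph{strongly self-absorbing} if $\id\otimes1:\CD\to\CD\otimes\CD$ is approximately $G$-unitarily equivalent to an isomorphism. It is \emph{semi-strongly self-absorbing} if it is strongly cocycle conjugate to such an action. An action $\alpha$ is \emph{$\gamma$-absorbing} if it is cocycle conjugate to $\alpha\otimes\gamma$.

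Call $x$ $(K,\eps)$-invariant if $\|g(x)-x\|\le\eps$ for all $g\in K$. The action $\gamma$ is \emph{unitarily regular} if for every compact $K\subset G$ and $\eps>0$ there is $\delta>0$ such that the commutator $uvu^*v^*$ of any two $(K,\delta)$-invariant unitaries is connected to $1$ through $(K,\eps)$-invariant unitaries.
\end{defi}

\begin{defi}[{\cite[Definition 4.1]{S4}}]
For a closed cocompact subgroup $H\subset G$, the number $\dimrokc(\alpha,H)$ is the least $d$ for which there are equivariant order zero maps $\psi_0,\dots,\psi_d:C(G/H)\to F_\alpha(A)$ with commuting ranges and $\sum_j\psi_j(1)=1$.
\end{defi}

\begin{theorem}[Szab\'o]\label{facts}
Let $\gamma:G\curvearrowright\CD$ be semi-strongly self-absorbing.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item An action $\alpha$ on a separable \cstar-algebra $A$ is $\gamma$-absorbing if and only if there is a unital equivariant $*$-homomorphism $\CD\to F_\alpha(A)$. If $\gamma$ is unitarily regular, then such an $\alpha$ is very strongly cocycle conjugate to $\alpha\otimes\gamma$.
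\item $\gamma^{\otimes\infty}$ is strongly self-absorbing and cocycle conjugate to $\gamma$.
\item Any two unital equivariant $*$-homomorphisms from $\CD$ to a unital $\gamma$-absorbing $G$-algebra are approximately $G$-unitarily equivalent.
\item Among separable $G$-algebras, $\gamma$-absorption is preserved by equivariant Morita equivalence. If $\gamma$ is unitarily regular, it is also preserved by equivariant extensions.
\end{enumerate}
\end{theorem}

See \cite[Theorem 1.8]{S4} for (i), \cite[Proposition 3.3, Theorem 4.6]{S1} for (ii), \cite[Proposition 3.6]{S2} for (iii), and \cite[Section 4.5]{BS} and \cite[Theorem 5.9]{S2} for (iv). Tensor powers of $\gamma$ and restrictions of $\gamma$ to closed subgroups are again semi-strongly self-absorbing.

\begin{rem}\label{reindex}
We use the following standard consequences of diagonal sequence arguments; cf.\ \cite{Ki,S1,S2,BS}.
\begin{enumerate}[label=(\alph*),leftmargin=*]
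\item Let $R$ be $E_\infty$ or $F_\alpha(A)$. Every separable invariant subalgebra $C\subset R_\infty$ admits an equivariant $*$-homomorphism to $R$ that is the identity on $C\cap R$. Applying such a map will be called \emph{reindexing}. It turns approximate solutions of countably many relations in $R$ into exact ones.
\item If $\phi,\psi:E\to E'$ are approximately $G$-unitarily equivalent, then on any given separable subalgebra of $E_\infty$ the induced maps are conjugate by a unitary in $(E')^G_\infty$. It is obtained by passing to a subsequence of $(u_n)_n$.
\item Call a separable unital $G$-algebra \emph{$\alpha$-admissible} if it has a unital equivariant $*$-homomorphism to $F_\alpha(A)$. Such a map can be chosen to commute with any given separable subset. Hence countable maximal tensor products of admissible algebras are admissible. By (a), if $E$ is admissible, then so is every separable unital invariant subalgebra of $E_\infty$.
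\item If $E$ is $\alpha$-admissible and $A\otimes_{\max}E$ is $\gamma$-absorbing, then $A$ is $\gamma$-absorbing; see \cite[Lemma 4.2]{BS} and \cite[Lemma 4.6]{S4}.
\end{enumerate}
\end{rem}

\section{Unitary regularity and joins of order zero maps}\label{s2}

\begin{lemma}\label{klein}
If $c,v$ are unitaries in a unital \cstar-algebra with $vcv^*=c^*$, then $c^2$ is homotopic to $1$.
\end{lemma}
\begin{proof}
Let $I\subset C(\mathbb T)$ be the ideal of functions vanishing on the lower half circle, and let $f\in1+I$ be given by $f(z)=z^2$ on the upper half circle. Then $z^2=f(z)\overline{f(\bar z)}$, so $c^2=f(c)\cdot vf(c)^*v^*$. For $x,y\in I$ we have $x(c)vy(c)=x(c)y(c^*)v=0$. Hence, with $v_1=1$ and $v_2=v$, the formula
\[
(x_{ij})\mapsto\sum_{i,j}v_i\,x_{ij}(c)\,v_j^*
\]
defines a $*$-homomorphism on $M_2(I)$. Its unitization sends $\operatorname{diag}(f,\bar f)$ to $c^2$. The usual rotation homotopy connects $\operatorname{diag}(f,\bar f)$ to $1$ within the unitaries in $1+M_2(I)$.
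\end{proof}

\begin{prop}\label{paths}
Let $\gamma:G\curvearrowright\CD$ be semi-strongly self-absorbing. There are unitary paths $w_n:[0,1]\to\CD\otimes\CD$ with a common Lipschitz constant, asymptotically invariant uniformly on $[0,1]$, such that
\[
w_n(0)=1\quad\text{and}\quad w_n(1)(a\otimes1)w_n(1)^*\to1\otimes a\quad(a\in\CD).
\]
\end{prop}
\begin{proof}
Let $\tau$ be the cyclic permutation of $\CD^{\otimes3}$ whose square moves the first factor to the second. By Theorem \ref{facts}(iii), it is implemented by a unitary $u\in(\CD^{\otimes3})^G_\infty$. Put $c=u\otimes u^*\in(\CD^{\otimes6})^G_\infty$. The flip of $\CD^{\otimes3}\otimes\CD^{\otimes3}$ sends $c$ to $c^*$. So Theorem \ref{facts}(iii) and Remark \ref{reindex}(b) give an invariant unitary $v$ with $vcv^*=c^*$. By Lemma \ref{klein},
\[
c^2=e^{ih_1}\cdots e^{ih_r}
\]
with self-adjoint $h_j\in(\CD^{\otimes6})^G_\infty$. Conjugation by $c^2$ moves the first factor of $\CD^{\otimes6}$ to the second.

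By Theorem \ref{facts}(i), there is an equivariant $*$-homomorphism $\CD^{\otimes6}\to(\CD^{\otimes2})_\infty$ that is the identity on the first two factors. After applying it and reindexing, we have $h_j\in(\CD^{\otimes2})^G_\infty$. Lift each $h_j$ to a bounded self-adjoint sequence $(h_{j,n})_n$ and put $w_n(t)=e^{ith_{1,n}}\cdots e^{ith_{r,n}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take an equivariant $*$-homomorphism $\CD\otimes\CD\to\CD_\infty$ that is the identity on the first factor. Apply it to the elements $h_j$ above, reindex and lift. This gives uniformly asymptotically invariant unitary paths $z_n$ in $\CD$ with $z_n(0)=1$, such that $z_n(1)az_n(1)^*$ is a central sequence for every $a\in\CD$.

Let $\delta=\min(\eps,1)/5$, and let $u,v$ be $(K,\delta)$-invariant unitaries. Put $u_t=z_n(t)uz_n(t)^*$. For large $n$, the path $u_tvu_t^*v^*$ is $(K,5\delta)$-invariant, starts at $uvu^*v^*$, and ends within $\delta$ of $1$. The short path from its endpoint to $1$ is $(K,2\delta)$-invariant.
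\end{proof}

For the rest of this section, $D$ is either $M_2$ with the trivial action or $\CD$ with a semi-strongly self-absorbing action. The conclusion of Proposition \ref{paths} holds in both cases. Let $\Delta$ be the set of finitely supported $t\in[0,1]^{\IN}$ with $\max_ct_c=1$, where $\IN=\{1,2,\dots\}$.

\begin{lemma}\label{bary}
There are unital equivariant $*$-homomorphisms
\[
\mu_t:D\to(D^{\otimes\supp t})_\infty\subset(D^{\otimes\IN})_\infty,\qquad t\in\Delta,
\]
such that $t\mapsto\mu_t(a)$ is continuous on $\Delta\cap[0,1]^r$ for all $r$ and $a$.
\end{lemma}
\begin{proof}
Add an auxiliary tensor factor with index $0$ and inclusion $\phi_0$. We choose inductively continuous unitary paths $w^{(c)}$ in $(D^{\otimes\{0,c\}})^G_\infty$ starting at $1$, and put
\[
\mu_t=\ad\big(w^{(r)}(t_r)\cdots w^{(1)}(t_1)\big)\circ\phi_0\qquad(t\in[0,1]^r).
\]
For $w^{(c)}$ take a subsequence of $(w_n)_n$, chosen so that $\ad w^{(c)}(1)$ agrees with the transposition of the factors $0$ and $c$ on the separable set $\bigcup_{t\in[0,1]^{c-1}}\mu_t(D)$.

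The definition is consistent when $t_r=0$, and the range of $\mu_t$ involves only the factors in $\{0\}\cup\supp t$. If $t_c=1$, then after the first $c$ conjugations the range involves only factors in $\{1,\dots,c\}$. The later conjugations therefore fix it.
\end{proof}

\begin{lemma}\label{join}
Let $\psi_1,\dots,\psi_r$ be equivariant order zero maps with commuting ranges from $D$ to a unital $G$-algebra, and let $C$ be the unital \cstar-algebra generated by their ranges. There is an equivariant order zero map $\psi:D\to C_\infty$ with
\[
1-\psi(1)=\prod_{j=1}^r\big(1-\psi_j(1)\big).
\]
\end{lemma}
\begin{proof}
The algebra $\hat D^{\otimes r}$ consists of the continuous functions $f:[0,1]^r\to D^{\otimes r}$ with $f(t)\in D^{\otimes\supp t}$ for all $t$. By a partition of unity argument, the continuous function
\[
t\mapsto\Big(1-\prod_j(1-t_j)\Big)\,\mu_{t/\max t}(a),
\]
with value $0$ at $t=0$, defines an element of $(\hat D^{\otimes r})_\infty$. This gives an equivariant order zero map on $D$. Compose it with the map induced by $\hat\psi_1\times\dots\times\hat\psi_r$.
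\end{proof}

We call $\psi$ a \emph{join} of the $\psi_j$. If the $\psi_j$ map into a sequence algebra, we reindex so that $\psi$ maps into the same algebra. We can then arrange that $\psi$ commutes with any given separable set that commutes with all the $\psi_j$.

\section{Order zero maps into Bernoulli shifts}\label{s3}

\begin{nota}\label{standing}
In this section and the next, and up to Proposition \ref{fill}, $\Gamma$ is amenable and $\gamma:G\curvearrowright\CD$ is a strongly self-absorbing action that is conjugate to $\gamma^{\otimes\infty}$. Put
\[
\CB=\CD^{\otimes(\Gamma\times\IN)},\qquad\CA=\CB^G_\infty,
\]
and let $\phi_i:\CD\to\CB$ be the inclusion of the factor $i\in\Gamma\times\IN$. Here $G$ acts diagonally, and $\Gamma$ acts by shifting the first coordinate of $i$. So $\CB$ is a $G\times\Gamma$-algebra. We let $\Gamma$ act trivially on $\CD$. Unless a group is named, \emph{equivariant} refers to $G\times\Gamma$. Note that $\CB^{\otimes n}\cong\CB$ equivariantly, and that $\CB\cong\CD$ as $G$-algebras.
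\end{nota}

The goal of this section is the following.

\begin{prop}\label{rooms}
There are an equivariant order zero map $\Psi:\CD\to\CB_\infty$, pairwise orthogonal positive contractions $f_j\in\CB^{G\times\Gamma}_\infty$ commuting with $\Psi(\CD)$, and elements $y_j\in\CA$, for $j\in\IN$, such that $d=1-\Psi(1)$ satisfies
\[
df_j=0,\qquad y_j^*y_j=d,\qquad f_jy_j=y_j.
\]
\end{prop}

\begin{nota}
Let $\mathsf W$ be the Cuntz semigroup of positive matrices over $\CA$. Every nonempty countable tensor power of $\CD$ is $G$-isomorphic to $\CB$. By Theorem \ref{facts}(iii) and Remark \ref{reindex}(b), a positive matrix $x$ over $(\CD^{\otimes I})^G_\infty$ thus has a well-defined class $[x]\in\mathsf W$. This class is unchanged by unital $G$-equivariant maps between tensor powers, such as permutations and inclusions of factors. Consequently $[x][y]=[x\otimes y]$ makes $\mathsf W$ an ordered commutative semiring with unit $1=[1]$.

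We write $J\subset\CA$ for the closed ideal generated by all commutators. It is $\Gamma$-invariant, and it may be proper when $\gamma$ is not equivariantly $\CZ$-stable. We use one construction modulo $J$ and another on $J$.
\end{nota}

\begin{lemma}\label{vacuum}
Let $K\subset\Gamma$ be finite and $\eps>0$. There are a positive contraction $b\in J$ and a $G$-equivariant linear map $S:\CD\to\CB_\infty$ with $\|S\|\le2$ and $S(1)=1-b$, such that for all contractions $a,a'\in\CD$ and all $s\in K$,
\[
\|S(a)^*S(a')-S(1)S(a^*a')\|\le\eps,\qquad\|s(S(a))-S(a)\|\le\eps.
\]
\end{lemma}
\begin{proof}
Let $F\subset\Gamma$ be a F{\o}lner set. Define $\xi:\Gamma\times\IN\to\mathbb R$ to take the two values $(1\pm\sqrt{2|F|-1})/(2|F|)$ on $F\times\{1\}$ and $F\times\{2\}$, respectively, and to vanish elsewhere. Then
\[
\sum_i\xi_i=1,\qquad\|\xi\|_2=1,\qquad\|s\xi-\xi\|_2^2=|sF\triangle F|/|F|.
\]
Choose $F$ so that $\|s\xi-\xi\|_2\le\eps/2$ for $s\in K$. Let $I\subset\Gamma\times\IN$ be a finite set with at least four elements that contains the supports of $\xi$ and of these $s\xi$.

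Every permutation of $I$ is implemented on $\CB$ by a unitary in $\CA$. An even permutation $\sigma$ is a product of commutators of permutations, so it is implemented by a unitary $u_\sigma$ with $1-u_\sigma\in J$. Averaging over F{\o}lner sets gives an approximately $\Gamma$-invariant approximate unit of $J$. Take $b$ from it and put $P=1-b$. Then $u_\sigma^*P\approx P$ and $s(P)\approx P$ for $s\in K$. Here and below, $\approx$ denotes an error that can be made arbitrarily small by the choice of $b$, uniformly in the contractions $a,a'$.

The even permutations act $2$-transitively on $I$. Hence there are contractions $m_1(a)$ and $m_2(a,a')$ with
\[
P\phi_i(a)P\approx m_1(a),\qquad P\phi_i(a)\phi_j(a')P\approx m_2(a,a')\qquad(i\neq j\in I).
\]
For real $\zeta$ supported in $I$, put $T_\zeta=\sum_i\zeta_i\phi_i$. Then
\begin{equation}\label{gram}
PT_\zeta(a)^*T_\zeta(a')P\approx\|\zeta\|_2^2\,m_1(a^*a')+\Big(\big(\textstyle\sum_i\zeta_i\big)^2-\|\zeta\|_2^2\Big)m_2(a^*,a').
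\end{equation}
Set $S(a)=T_\xi(a)P$, so that $S(1)=P$. For $\zeta=\xi$, formula \eqref{gram} gives
\[
S(a)^*S(a')\approx m_1(a^*a')\approx S(1)S(a^*a'),
\]
and also the norm bound. Finally, $s(S(a))-S(a)\approx T_{s\xi-\xi}(a)P$. The entries of $s\xi-\xi$ sum to zero, so by \eqref{gram} this has norm at most $\sqrt2\,\|s\xi-\xi\|_2$, up to an arbitrarily small error.
\end{proof}

The essential point of the next two lemmas is that their constants do not depend on the data.

\begin{lemma}\label{dichotomy}
For every positive contraction $b\in J$ and every $n\geq1$, there is an order zero map $\kappa:M_2\to\CD^G_\infty$ with
\[
1\le2\big[(\tfrac12-b)_+\big]+2\big[(\kappa(1)^{\otimes n}-\tfrac12)_+\big].
\]
\end{lemma}
\begin{proof}
Put $\pi=[(\frac12-b)_+]$ and $b'=(b-\frac13)_+$, so that $1\le\pi+[b']$.

Every noncommutative \cstar-algebra receives a nonzero order zero map from $M_2$, and such maps lift from quotients \cite{Lo}. So $J$ lies in the closed ideal generated by the ranges of all order zero maps $M_2\to\CA$. Hence
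\[
[b']\le\sum_{i=1}^m[(\kappa_i(1)-\delta)_+]
\]
for some such maps $\kappa_i$ and some $\delta>0$. Place the $\kappa_i$ in different tensor factors and let $\kappa_0$ be their join. Then $q=(\kappa_0(1)-\delta)_+$ satisfies $[b']\le m[q]$. Functional calculus for $\kappa_0$ gives an order zero map $\kappa'$ such that $e=1-\kappa'(1)$ is orthogonal to $q$.

Put $C=(1+m)^n$ and $M=nmC$. Let $\kappa$ be a join of $M$ copies of $\kappa'$ in different tensor factors, so that $\kappa(1)=1-e^{\otimes M}$. We identify the tensor power containing $\kappa$ with $\CD$. Put $\chi=[(\kappa(1)^{\otimes n}-\frac12)_+]$ and $z=[q][e]^M$. We have
\begin{equation}\label{three}
1\le\chi+n[e]^M,\qquad[q]^n\le\chi,\qquad Mz\le1.
\end{equation}
The first two inequalities follow from functional calculus of commuting elements. Indeed, at a point of the joint spectrum where $\kappa(1)^{\otimes n}\neq1$, one of the $n$ copies of $e^{\otimes M}$ is nonzero; and $\kappa(1)$ acts as a unit on $q\otimes1^{\otimes(M-1)}$. The third holds because the $M$ elements $e\otimes\dots\otimes q\otimes\dots\otimes e$, with $M-1$ factors $e$, are pairwise orthogonal.

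Since $\pi\le1$ and $[q]\le1$, expanding a power gives
\[
1\le(\pi+m[q])^n\le C(\pi+[q]^n)\le C(\pi+\chi).
\]
Therefore $nmz\le Mz(\pi+\chi)\le\pi+\chi$. Using \eqref{three} once more,
\[
1\le\pi+[b']\big(\chi+n[e]^M\big)\le\pi+\chi+nmz\le2(\pi+\chi).\qedhere
\]
\end{proof}

\begin{lemma}\label{labels}
Let $b\in J$ be a positive contraction, $K\subset\Gamma$ finite and $\eps>0$. There is a $G$-equivariant order zero map $\psi:\CD\to\CB_\infty$ with $\|s(\psi(a))-\psi(a)\|\le\eps\|a\|$ for $s\in K$, and
\[
1\le2\big[(\tfrac12-b)_+\big]+4\big[(\psi(1)-\tfrac12)_+\big].
\]
\end{lemma}
\begin{proof}
The idea is to give each site of $\Gamma$ a label and to use the copy of $\CD$ at the site with the least label in a F{\o}lner set.

Assume $1\in K=K^{-1}$ and fix an integer $L\geq1/\eps$. For a finite set $F\subset\Gamma$ put
\[
\Omega_j^+=K^jF,\qquad\Omega_j^-=\{x\in\Gamma\mid K^jx\subset F\}.
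\]
Choose $F\neq\emptyset$ with $|\Omega_L^-|\geq\frac34|\Omega_L^+|$, and choose $k=2^l\geq4|\Omega_L^+|^2$. Let $\kappa$ be given by Lemma \ref{dichotomy} for $n=l|\Omega_L^+|$. Regard $\lambda=\kappa^{\otimes l}$ as an order zero map $M_k\to\CD^G_\infty$. For $x\in\Gamma$ and $1\le i\le k$, let $q_x^i\in\CA$ be the copy of $\lambda(e_{ii})$ in the factor $(x,2)$. These elements commute. For a finite set $\Omega\ni x$ put
\[
r_x(\Omega)=\sum_{i=1}^kq_x^i\prod_{x'\in\Omega\setminus\{x\}}\ \sum_{i'>i}q_{x'}^{i'}.
\]
These are positive contractions. They decrease as $\Omega$ grows, they are orthogonal for distinct $x\in\Omega$, and $s(r_x(\Omega))=r_{sx}(s\Omega)$.

Let $a_{x,j}=r_x(\Omega_j^+)$ for $x\in\Omega_j^-$, and $a_{x,j}=0$ otherwise. Define
\[
p_x=\frac1L\sum_{j=1}^La_{x,j},\qquad\psi(a)=\sum_{x\in F}p_x\,\phi_{(x,1)}(a).
\]
The elements $a_{x,0}$ are pairwise orthogonal and $p_x\le a_{x,0}$. So $\psi$ is a $G$-equivariant order zero map. For $s\in K$ and $j\geq1$ we have $\Omega^+_{j-1}\subset s\Omega_j^+\subset\Omega^+_{j+1}$ and $\Omega^-_{j+1}\subset s\Omega_j^-\subset\Omega^-_{j-1}$, whence
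\[
a_{x,j+1}\le s(a_{s^{-1}x,j})\le a_{x,j-1}.
\]
Summing over $j$ gives $|s(p_{s^{-1}x})-p_x|\le a_{x,0}/L$. By orthogonality,
\[
\|s(\psi(a))-\psi(a)\|\le\|a\|/L.
\]

Let $\Lambda$ be the order zero map $\lambda^{\otimes\Omega_L^+}$, placed in the factors $\Omega^+_L\times\{2\}$. Then $\psi(1)\geq\sum_xa_{x,L}=\Lambda(p)$, and these elements commute. Here $p$ is the diagonal projection onto those labellings $\Omega_L^+\to\{1,\dots,k\}$ whose minimum is attained only once, and at a point of $\Omega_L^-$. At least $\frac34$ of all labellings are injective, so by symmetry $p$ has normalized trace at least $\frac9{16}$. Thus $1\precsim p\oplus p$, and
\[
[(\kappa(1)^{\otimes n}-\tfrac12)_+]=[(\Lambda(1)-\tfrac12)_+]\le2[(\Lambda(p)-\tfrac12)_+]\le2[(\psi(1)-\tfrac12)_+].\qedhere
\]
\end{proof}

\begin{lemma}\label{full}
There is an equivariant order zero map $\psi_0:\CD\to\CB_\infty$ with $1\le12[\psi_0(1)]$.
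\end{lemma}
\begin{proof}
Given $K$ and $\eps$, take $b$ and $S$ from Lemma \ref{vacuum}, and then $\psi$ from Lemma \ref{labels}. Put $P=S(1)$, and let $T\in M_6(\CA)$ be the diagonal matrix with two entries $P$ and four entries $\psi(1)$. Then $1\precsim(T-\frac12)_+$, so $z^*(T-\frac12)_+z=1$ for some column $z$. The column $x=(T-\frac12)_+^{1/2}z$ satisfies $x^*x=1$ and $x^*Tx\geq\frac12$. Its entries are therefore contractions with
\begin{equation}\label{six}
\sum_{i=1}^6x_i^*\big(P+\psi(1)\big)x_i\geq\tfrac12.
\end{equation}
Let $K$ exhaust $\Gamma$, let $\eps\to0$, and reindex. We obtain an equivariant order zero map $\psi$, an equivariant bounded linear map $S$ with $P=S(1)$ a positive contraction, and elements $x_i\in\CA$, such that \eqref{six} holds and
\begin{equation}\label{stine}
S(a)^*S(a')=S(1)S(a^*a')\qquad(a,a'\in\CD).
\end{equation}

Let $E\subset\CB_\infty$ be a separable unital invariant subalgebra containing $S(\CD)$. Consider the invariant closed right ideal $R=\overline{\operatorname{span}}\,S(\CD)E$ as a Hilbert $E$-module. By \eqref{stine}, the formula $\pi(a)S(a')x=S(aa')x$ preserves inner products when $a$ is unitary. It thus defines a unital equivariant $*$-homomorphism
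\[
\pi:\CD\to\CL(R)=M\big(\overline{\operatorname{span}}\,RR^*\big).
\]
The subalgebra $\overline{\operatorname{span}}\,RR^*\subset E$ contains $P$. By \cite[Lemma 1.4]{Ka}, it has an asymptotically invariant approximate unit $(e_n)_n$ that is quasicentral for $\pi(\CD)$. Reindexing $a\mapsto(e_n^{1/2}\pi(a)e_n^{1/2})_n$ gives an equivariant order zero map $\psi':\CD\to\CB_\infty$ with $\psi'(1)P=P$. In particular $\psi'(1)\geq P$.

Let $\psi_0$ be a join of $\psi'\otimes1$ and $1\otimes\psi$ in $(\CB\otimes\CB)_\infty\cong\CB_\infty$. By \eqref{six}, we have $1\le6[\psi'(1)]+6[\psi(1)]\le12[\psi_0(1)]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rooms}]
Choose $\delta>0$ such that $q=(\psi_0(1)-\delta)_+$ satisfies $1\le12[q]$. By functional calculus for $\psi_0$, there is an equivariant order zero map $\psi_1$ commuting with $q$ such that $e=1-\psi_1(1)$ is orthogonal to $q$.

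Fix $m\geq1$ and put $n=12m$. In $(\CB^{\otimes n})_\infty\cong\CB_\infty$, consider the $n$ elements $e\otimes\dots\otimes q\otimes\dots\otimes e$. They are invariant and pairwise orthogonal, and they are orthogonal to $d=e^{\otimes n}$. Let $\Psi$ be a join of the $n$ copies of $\psi_1$ that commutes with them. Then $1-\Psi(1)=d$.

Add up these $n$ elements in disjoint groups of twelve, to obtain $f'_1,\dots,f'_m$. Then
\[
[d]\le[e]^{n-1}\le12[q][e]^{n-1}=[f'_j].
\]
So there are $r_j\in\CA$ with $r_j^*f'_jr_j=(d-1/m)_+$. Put $y_j=(f'_j)^{1/2}r_j$, and choose a positive contraction $f_j\in C^*(f'_j)$ with $\|f_jy_j-y_j\|\le1/m$. Let $m\to\infty$ and reindex.
\end{proof}

\section{Pairs of representations of index one}\label{s4}

We use the following form of the Higson--Kasparov theorem; see also \cite{Tu}.

\begin{theorem}[{\cite{HK}}]\label{hk}
Let $\Gamma$ be a countable amenable group. There are a second-countable, locally compact, proper $\Gamma$-space $Y$, a separable, possibly graded $\Gamma$-$C_0(Y)$-algebra $\CP$, and classes in $KK^\Gamma(\IC,\CP)$ and $KK^\Gamma(\CP,\IC)$ whose product is $1\in KK^\Gamma(\IC,\IC)$.
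\end{theorem}

We also use two standard facts for separable \cstar-algebras. First, Kasparov products of equivariant cycles exist and are unique up to operator homotopy; see \cite[Theorem 12]{Sk} and \cite[Sections 18.4, 20.3]{Bl}, and \cite{Ka,BaS} for the equivariant case. Second, two homotopic nonequivariant cycles become operator homotopic, up to unitary equivalence, after adding degenerate cycles \cite[Theorem 18.5.3]{Bl}.

From now on $X$ is a compact metrizable free $\Gamma$-space. The group $G$ acts trivially on $X$ and on all Hilbert spaces.

\begin{prop}\label{index}
There is a separable unital invariant subalgebra $B_0\subset\CB_\infty$ such that the following objects exist for $B=C(X)\otimes B_0$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item unitary representations of $\Gamma$ on separable Hilbert spaces $H$ and $H'$;
\item unital equivariant $*$-homomorphisms $\theta:\CD\to\CL(H\otimes B)$ and $\theta':\CD\to\CL(H'\otimes B)$;
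\item unitaries $W_n:H'\otimes B\to(\IC\oplus H)\otimes B$, asymptotically equivariant in norm, such that $W_n\theta'(a)W_n^*-(0\oplus\theta(a))$ is compact for all $n$ and all $a\in\CD$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: a field of embeddings.} Let $Y$ and $\CP$ be as in Theorem \ref{hk}. The action of $\Gamma$ on $Z=X\times Y$ is free and proper. Choose a locally finite cover $(V_c)_{c\in\IN}$ of $Z/\Gamma$ by open sets whose preimages are disjoint unions $\bigsqcup_{s\in\Gamma}sU_c$ with $U_c$ open. Choose continuous functions $t_c:Z/\Gamma\to[0,1]$ with closed support in $V_c$ and $\max_ct_c=1$. They define an invariant map $t:Z\to\Delta$.

For $z\in Z$, embed $\CD^{\otimes\supp t(z)}$ into $\CB$ by sending the factor $c$ to the factor $(s,c)$, where $z\in sU_c$. Let $\Phi_z:\CD\to\CB_\infty$ be the composition of the induced map with $\mu_{t(z)}$ from Lemma \ref{bary}. Then $\Phi_z$ is $G$-equivariant, it is point-norm continuous in $z$, and $s\circ\Phi_z=\Phi_{sz}$. Let $B_0$ be generated by $\CB$ and the ranges of all the $\Phi_z$. We obtain a unital equivariant $*$-homomorphism
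\[
\Phi:\CD\to C_b(Y,B)=M(C_0(Y)\otimes B).
\]

\textbf{Step 2: the Kasparov product.} Represent the classes of Theorem \ref{hk} by cycles $(\CE,F_1)$ and $(H_2,F_2)$, with $\IC$ acting unitally on $\CE$. Their product is represented by an operator $F_0$ on the graded $\Gamma$-Hilbert space $L=L^+\oplus L^-=\CE\otimes_\CP H_2$.

The algebra $C_0(Y)$ acts nondegenerately on $\CE$ by central operators. So $\Phi$ gives a unital equivariant representation of $\CD$ on $\CE\otimes B$ that commutes with $F_1\otimes1$. As $B$ is unital, this is a cycle for $KK^{G\times\Gamma}(\CD,\CP\otimes B)$. Its product with $(H_2\otimes B,F_2\otimes1)$ consists of unital equivariant representations $\theta^\pm$ of $\CD$ on $L^\pm\otimes B$ and an odd operator $F$, which we take to be self-adjoint. The corner $T:L^+\otimes B\to L^-\otimes B$ of $F$ intertwines $\theta^+$ and $\theta^-$ modulo compact operators.

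If we restrict from $\CD$ to $\IC$, then $F$ and $F_0\otimes1$ are Kasparov products of the same two cycles. Hence they are operator homotopic.

Since $\Gamma$ is discrete, $(L,F_0)$ is a cycle for $KK(C^*(\Gamma),\IC)$, and it is homotopic to the trivial character. Apply the second standard fact above, and compress by the image of $1\in C^*(\Gamma)$. We obtain a $\Gamma$-Hilbert space $L_0$ and an equivariant unitary
\[
W:L^+\oplus L_0\to\IC\oplus L^-\oplus L_0
\]
with the following property. Let $V:L^+\oplus L_0\to L^-\oplus L_0$ be $W$ followed by the projection. Then $T\oplus1$ is connected to $V\otimes1$ by a norm-continuous path of operators that are unitary and equivariant modulo compact operators.

\textbf{Step 3: making the unitary almost equivariant.} Let $\mathfrak A$ be the \cstar-algebra of operators $x$ on $(L^+\oplus L_0)\otimes B$ for which $g\mapsto g(x)-x$ is a norm-continuous map from $G\times\Gamma$ to the compact operators $\CK$. By Step 2, $(V\otimes1)^*(T\oplus1)$ defines a unitary in the identity component of $\mathfrak A/\CK$. So it agrees modulo $\CK$ with $e^{ih_1}\cdots e^{ih_r}$ for some self-adjoint $h_j\in\mathfrak A$.

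Let $(e_n)_n$ be an asymptotically invariant approximate unit of $\CK$. The operators $(1-e_n)h_j(1-e_n)$ agree with $h_j$ modulo $\CK$ and are asymptotically invariant. The products $U_n$ of their exponentials are thus asymptotically invariant unitaries. Moreover, $(W\otimes1)U_n$ agrees modulo compact operators with $T\oplus1$, followed by the inclusion into $(\IC\oplus L^-\oplus L_0)\otimes B$.

It remains to replace $L_0$ by a space on which $\CD$ acts. Put $\Lambda=\ell^2(\Gamma)\otimes\ell^2(\IN)$. By amenability, this is a faithful representation of $C^*(\Gamma)$ whose image contains no nonzero compact operator. Voiculescu's theorem \cite{Vo} gives asymptotically equivariant unitaries $Z_n:L_0\oplus\Lambda\to\Lambda$. Let $\theta_\Lambda$ be the equivariant representation of $\CD$ on $\Lambda\otimes B$ given by $\phi_{(s,1)}$ on the summand indexed by $s\in\Gamma$. Put
\[
H'=L^+\oplus\Lambda,\quad H=L^-\oplus\Lambda,\quad\theta'=\theta^+\oplus\theta_\Lambda,\quad\theta=\theta^-\oplus\theta_\Lambda.
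\]
Define $W_n$ by adding the identity of $\Lambda\otimes B$ to $(W\otimes1)U_n$, and using $Z_n$ to identify $L_0\oplus\Lambda$ with $\Lambda$ on both sides. Then $W_n$ is asymptotically equivariant and agrees with $T\oplus1_{\Lambda\otimes B}$ modulo compact operators. This proves (c).
\end{proof}

\section{Absorption of model actions}\label{s5}

Keep the objects of Propositions \ref{rooms} and \ref{index}. Let $E_1\subset\CB_\infty$ be a separable unital invariant subalgebra containing $\Psi(\CD)$ and all $f_j$ and $y_j$. Put
\[
E=E_1\otimes_{\max}B\otimes\CB,\qquad\CJ=\overline{dE}.
\]
We regard $\theta$, $\theta'$ and $W_n$ as operators on Hilbert $E$-modules. They commute with left multiplication by the first and third tensor factors. In particular $\theta$ acts on $H\otimes\CJ$. For a bounded module map $t$ we write $g(t)=g\circ t\circ g^{-1}$. Isometries below preserve inner products, but need not be adjointable.

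\begin{lemma}\label{isom}
There are $E$-linear isometries $t_n:H\otimes\CJ\to E$, with ranges orthogonal to $\CJ$, which are asymptotically equivariant in norm and satisfy
\[
\|\Psi(a)t_n-t_n\theta(a)\|\to0\qquad(a\in\CD).
\]
\end{lemma}
\begin{proof}
Relabel the $f_j,y_j$ as $f_{c,i},y_{c,i}$ with $c,i\in\IN$. Let $R_c$ be the closed right ideal of $E$ generated by $\{f_{c,i}\}_i$. These right ideals are invariant, pairwise orthogonal, and orthogonal to $\CJ$. Left multiplication by $\Psi$ is a unital representation of $\CD$ on each of them.

For an orthonormal basis $(\xi_i)$ of $H$, the formula $Y_c(\xi_i\otimes d^{1/2}x)=y_{c,i}x$ defines a $G$-equivariant isometry $Y_c:H\otimes\CJ\to R_c$. Let $\rho:\CD\to E$ be the $G$-equivariant inclusion of one tensor factor of the third factor $\CB$. Left multiplication by $\rho$ commutes with $Y_c$, $\Psi$ and $\theta$. For $w=w_m(1)$ from Proposition \ref{paths}, define isometries
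\[
v_c=(\rho\times\Psi)(w)\circ Y_c\circ(\rho\times\theta)(w)^*:H\otimes\CJ\to R_c.
\]
As $m\to\infty$, they are asymptotically $G$-equivariant, and
\[
\|\Psi(a)v_c-v_c\theta(a)\|\le2\|w(a\otimes1)-(1\otimes a)w\|\to0.
\]

Let $F\subset\Gamma$ be a F{\o}lner set. By freeness, there are positive $\eta_1,\dots,\eta_r\in C(X)$ with $\sum_c\eta_c^2=1$ and $\eta_c\,s(\eta_c)=0$ for $s\in F^{-1}F\setminus\{1\}$. They are central in $E$, so $v=\sum_c\eta_cv_c$ is an isometry. Since $s(v_c)$ again has range in $R_c$, we have
\[
\langle vx,s(v)x'\rangle=\sum_c\eta_c\,s(\eta_c)\langle v_cx,s(v_c)x'\rangle=0\qquad(s\in F^{-1}F\setminus\{1\}).
\]
So the isometries $s(v)$, for $s\in F$, have orthogonal ranges. Hence
\[
t=|F|^{-1/2}\sum_{s\in F}s(v)
\]
is an isometry with $\|s(t)-t\|\le2(|sF\setminus F|/|F|)^{1/2}$ for all $s\in\Gamma$, whatever $m$ is. The actions of $G$ and $\Gamma$ commute, and $\Psi(a)$ and $\theta(a)$ are $\Gamma$-invariant. So for fixed $F$ and large $m$, the isometry $t$ is as nearly $G$-equivariant and intertwining as we wish. Let $F$ run through a F{\o}lner sequence.
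\end{proof}

\begin{prop}\label{fill}
There is a unital $G\times\Gamma$-equivariant $*$-homomorphism $\CD\to E_\infty$.
\end{prop}
\begin{proof}
We write $\approx$ if the difference of two sequences tends to zero in norm.

\textbf{Step 1: a stable correction of $\Psi$.} Regard the paths $w_n$ of Proposition \ref{paths} as unitaries in $\CD\otimes\hat\CD$, and put
\[
\Theta_n(a)=w_n(a\otimes1)w_n^*,\qquad r_n(a)=\Theta_n(a)-\iota\cdot\Theta_n(a)(1).
\]
Then $r_n(a)$ vanishes at $1\in[0,1]$, we have $r_n(1)=1\otimes(1-\iota)$, and
\begin{equation}\label{rn}
\Theta_n(a)\approx r_n(a)+1\otimes\iota a.
\end{equation}
Put $\theta_n=\ad(W_n)\circ\theta'$. We have asymptotically equivariant unital $*$-homomorphisms
\[
\Sigma_n^+=(\theta_n\times\hat\Psi)\circ\Theta_n,\qquad\Sigma_n^-=(\theta\times\hat\Psi)\circ\Theta_n,
\]
acting on $(\IC\oplus H)\otimes E$ and $H\otimes E$, respectively. Define $S_n=\Psi\oplus\Sigma_n^-$ and
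\[
k_n(a)=(\theta_n\times\hat\Psi)(r_n(a))-\big(0\oplus(\theta\times\hat\Psi)(r_n(a))\big).
\]
The maps $k_n$ are linear, $*$-preserving and uniformly bounded. By \eqref{rn},
\begin{equation}\label{kn}
S_n(a)+k_n(a)\approx\Sigma_n^+(a),\qquad k_n(1)=d\oplus0.
\end{equation}
In particular $k_n$ is asymptotically equivariant.

If $f\in\hat\CD$ vanishes at $1$, then $\hat\Psi(f)\in\overline{dE_1d}$. Together with Proposition \ref{index}(c), this shows that
\[
k_n(a)\in\CK(\IC\oplus H)\otimes\overline{dEd}=\CK(\CM),\qquad\text{where }\CM=\CJ\oplus(H\otimes\CJ).
\]

\textbf{Step 2: moving the correction into $E$.} The unitaries $u_n=(\theta\times\hat\Psi)(w_n)$ are asymptotically invariant and commute with $d$, and $\Sigma_n^-=\ad(u_n)\circ\theta$. Define
\[
V_n:\CM\to E,\qquad V_n(x,x')=x+t_nu_n^*x'.
\]
By Lemma \ref{isom}, these are asymptotically equivariant isometries with $\Psi(a)V_n\approx V_nS_n(a)$. They induce $*$-homomorphisms $j_n:\CK(\CM)\to E$, given on rank one operators by $|x\rangle\langle x'|\mapsto(V_nx)(V_nx')^*$. We have $j_n(x\oplus0)=x$ for $x\in\overline{dEd}$.

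Every $k\in\CK(\CM)$ factors as $k'k''^*$ with $\|k'\|=\|k''\|=\|k\|^{1/2}$. The maps $V_nk'$ and $V_nk''$ are compact, hence adjointable, and $j_n(k)=(V_nk')(V_nk'')^*$. It follows that, uniformly for $k$ in bounded sets,
\begin{equation}\label{jn}
\Psi(a)j_n(k)\approx j_n(S_n(a)k),\quad j_n(k)\Psi(a)\approx j_n(kS_n(a)),\quad g(j_n(k))\approx j_n(g(k)).
\end{equation}

\textbf{Step 3: the homomorphism.} Put
\[
\varphi_n(a)=\Psi(a)+j_n(k_n(a)).
\]
These maps are linear, $*$-preserving, uniformly bounded and asymptotically equivariant, and $\varphi_n(1)=\Psi(1)+d=1$. Since $\Psi(ab)-\Psi(a)\Psi(b)=d\Psi(ab)$, formula \eqref{kn} gives
\begin{align*}
S_n(a)k_n(b)+k_n(a)S_n(b)+k_n(a)k_n(b)&\approx\Sigma^+_n(ab)-S_n(a)S_n(b)\\
&\approx k_n(ab)+\big(d\Psi(ab)\oplus0\big).
\end{align*}
Applying $j_n$ and using \eqref{jn}, we conclude that
\[
\varphi_n(a)\varphi_n(b)\approx\Psi(a)\Psi(b)+j_n(k_n(ab))+d\Psi(ab)=\varphi_n(ab).\qedhere
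\]
\end{proof}

Now let $\Gamma=G/N$ as in Theorem \ref{C}. We regard $G\times\Gamma$-algebras as $G$-algebras via $g\mapsto(g,gN)$.

\begin{lemma}\label{bernoulli}
Under the hypotheses of Theorem \ref{C}, the $G$-algebra $\CB$ is $\alpha$-admissible.
\end{lemma}
\begin{proof}
As $N$ is open, $F_\alpha(A)=F_{\alpha|_N}(A)$. Let $K\subset\Gamma\setminus\{1\}$ be finite. Choose $\eta_1,\dots,\eta_r\in C(X,[0,1])$ with $\max_c\eta_c=1$ and $\eta_c\,s(\eta_c)=0$ for $s\in K$. We view them in $F_\alpha(A)$. Successively choose unital $N$-equivariant $*$-homomorphisms $\rho_c:\CD\to F_\alpha(A)$, each commuting with the image of $C(X)$ and with all $G$-translates of the earlier ranges.

The $N$-equivariant order zero maps $\eta_c\rho_c$ have commuting ranges. The algebra they generate commutes with its translate by $g$ whenever $gN\in K$. Since $\prod_c(1-\eta_c)=0$, their join is unital, and hence a $*$-homomorphism. Let $K$ increase and reindex. We obtain a unital $N$-equivariant $*$-homomorphism $\phi:\CD\to F_\alpha(A)$ whose range commutes with its translate by every $g\notin N$.

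The maps $g\circ\phi\circ\gamma_g^{-1}$ depend only on $gN$ and have commuting ranges. They define a unital $G$-equivariant $*$-homomorphism on $\CD^{\otimes\Gamma}$. Finally, $\CB$ is the infinite tensor power of $\CD^{\otimes\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{facts}(ii), we may replace $\gamma$ by $\gamma^{\otimes\infty}$ and so work in the setting of Notation \ref{standing}. The algebras $C(X)$ and $\CB$ are $\alpha$-admissible. By Remark \ref{reindex}(c), so are $E_1$, $B_0$ and $E$. By Proposition \ref{fill}, so is $\CD$. Now apply Theorem \ref{facts}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Put $T_k=G/G_k$ and $d_k=\dimrokc(\alpha,G_k)$. Write $T^{*r}$ for the $r$-fold topological join of a compact space $T$, and put $X_k=T_k^{*(d_k+1)}$. By \cite[Lemma 4.3]{S4}, $C(X_k)$ is $\alpha$-admissible. Hence so is $C(X)$ for $X=\prod_kX_k$.

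If $H_k$ contains no conjugate of $s\in H_1$, then $s$ has no fixed point in $T_k$, and thus none in $X_k$. So the countable amenable group $H_1=G_1/N$ acts freely on $X$. By Theorem \ref{C}, $\alpha|_{G_1}$ is $\gamma|_{G_1}$-absorbing.

In particular, $A$ and $A\otimes\CD$ are $G_1$-equivariantly Morita equivalent. Induce the equivalence bimodule to $G$, and recall that $\Ind_{G_1}^GA\cong C(T_1)\otimes A$. This shows that $C(T_1)\otimes A$ is $G$-equivariantly Morita equivalent to $C(T_1)\otimes A\otimes\CD$. So it is $\gamma$-absorbing by Theorem \ref{facts}(iv).

We finish with the extension argument of \cite{S4}. There are equivariant extensions
\[
0\to C_0\big((0,1)\times T_1\times T_1^{*r}\big)\to C(T_1^{*(r+1)})\to C(T_1)\oplus C(T_1^{*r})\to0.
\]
By Theorem \ref{D}, Theorem \ref{facts}(iv) and induction on $r$, every $C(T_1^{*r})\otimes A$ is $\gamma$-absorbing. Taking $r=d_1+1$, Remark \ref{reindex}(d) shows that $\alpha$ is $\gamma$-absorbing. Very strong cocycle conjugacy follows from Theorems \ref{D} and \ref{facts}(i).
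\end{proof}

Corollary \ref{B} is the case $N=\{1\}$. Its last assertion follows by taking $\gamma=\id_\CD$.

\section{Some applications and the necessity of amenability}\label{s6}

\begin{cor}
Let $\Gamma$ be a countable amenable group acting freely on a compact metrizable space $X$, and let $\CD$ be a strongly self-absorbing \cstar-algebra. Every separable $\CD$-stable $\Gamma$-$C(X)$-algebra $A$ absorbs all semi-strongly self-absorbing $\Gamma$-actions on $\CD$. In particular, $A\rtimes\Gamma$ is $\CD$-stable.
\end{cor}
\begin{proof}
Multiplying the structure map by an approximate unit of $A$ gives a unital equivariant $*$-homomorphism from $C(X)$ to the central sequence algebra. Apply Theorem \ref{C}.
\end{proof}

The next statement extends \cite[Corollary 5.3(1)]{S4}.

\begin{cor}
Let $\Gamma$ be a countable, residually finite, amenable group, and let $A$ be a separable \cstar-algebra absorbing the universal UHF algebra $\mathcal Q$. If $\alpha:\Gamma\curvearrowright A$ satisfies $\dimrokc(\alpha,H)<\infty$ for every normal subgroup $H$ of finite index, then $\dimrokc(\alpha,H)=0$ for every such $H$.
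\end{cor}
\begin{proof}
By \cite[Example 5.2]{S4}, there is a strongly self-absorbing action on $\mathcal Q$ with Rokhlin dimension zero relative to $H$. By Corollary \ref{B}, $\alpha$ absorbs it.
\end{proof}

The converse in Theorem \ref{A} rests on the spectral gap of Bernoulli shifts, as in \cite{Jo,GL}.

\begin{proof}[Proof of Theorem \ref{A}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Suppose that $Q=G/N$ is not amenable. Then its lattice $\Gamma=H_1$ is not amenable either. Put $\CD=M_{2^\infty}$ and $X=\prod_kQ/H_k$, and let $\nu$ be a $Q$-invariant probability measure on $X$. Consider
\[
A=C(X)\otimes\Ind_\Gamma^Q\big(\CD^{\otimes\Gamma}\big),
\]
where $\Gamma$ acts on $\CD^{\otimes\Gamma}$ by the Bernoulli shift. Let $\alpha$ be the resulting $G$-action. As $C(X)$ is central, $\dimrokc(\alpha,G_k)=0$ for all $k$. The induced algebra is a locally trivial bundle over $Q/\Gamma$ with fibre $\CD$, so $A$ is $\CD$-stable. Since $N$ acts trivially, $\alpha|_N$ absorbs $\id_\CD$.

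Suppose that $\alpha$ absorbs $\id_\CD$. Evaluating at the identity of $Q$, we obtain a unital $*$-homomorphism
\[
\CD\to\big(C(X)\otimes\CD^{\otimes\Gamma}\big)_\infty^\Gamma.
\]
Form $L^2$-spaces with respect to $\nu$ and the trace. The space $L^2(\CD^{\otimes\Gamma})\ominus\IC$ has an orthonormal basis that is permuted by $\Gamma$ with finite stabilizers. So its tensor product with $L^2(X,\nu)$ is contained in a multiple of the regular representation, and has no almost invariant vectors.

Thus every bounded asymptotically invariant sequence in $C(X)\otimes\CD^{\otimes\Gamma}$ is asymptotic in $2$-norm to its conditional expectation in $C(X)$. Therefore any limit trace vanishes on $[a,b]^*[a,b]$ for all $a,b\in\CD$. This is impossible, because $\CD$ is simple and noncommutative.
\end{proof}

The commuting towers enter through the commutative algebra $C(X)$, notably in Lemma \ref{bernoulli}. In Section \ref{s4}, the space $X$ serves only to remove finite stabilizers. This suggests the following.

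\begin{question}
Does Corollary \ref{B} hold without the assumption of commuting towers when $G$ is discrete and torsion-free?
\end{question}

\begin{thebibliography}{99}
\bibitem{BaS} S.~Baaj, G.~Skandalis: \cstar-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante. $K$-Theory 2 (1989), 683--721.
\bibitem{BS} S.~Barlak, G.~Szab\'o: Sequentially split $*$-homomorphisms between \cstar-algebras. Int. J. Math. 27 (2016).
\bibitem{Bl} B.~Blackadar: $K$-Theory for Operator Algebras, 2nd ed. Cambridge Univ. Press (1998).
\bibitem{Br} L.~G.~Brown: Continuity of actions of groups and semigroups on Banach spaces. J. London Math. Soc. 62 (2000), 107--116.
\bibitem{CFW} X.~Cao, X.~Fang, J.~Wu: Rokhlin dimension for actions of residually compact groups. arXiv:2601.15694.
\bibitem{GS} J.~Gabe, G.~Szab\'o: The dynamical Kirchberg--Phillips theorem. Acta Math. 232 (2024), 1--77.
\bibitem{Ga} E.~Gardella: A classification theorem for amenable, strongly outer actions. arXiv:2612.11494.
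\bibitem{GL} E.~Gardella, M.~Lupini: Actions of nonamenable groups on $\CZ$-stable \cstar-algebras. arXiv:1803.06308.
\bibitem{HK} N.~Higson, G.~Kasparov: $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space. Invent. Math. 144 (2001), 23--74.
\bibitem{HSWW} I.~Hirshberg, G.~Szab\'o, W.~Winter, J.~Wu: Rokhlin dimension for flows. Comm. Math. Phys. 353 (2017), 253--316.
\bibitem{HWZ} I.~Hirshberg, W.~Winter, J.~Zacharias: Rokhlin dimension and \cstar-dynamics. Comm. Math. Phys. 335 (2015), 637--670.
\bibitem{Jo} V.~F.~R.~Jones: A converse to Ocneanu's theorem. J. Operator Theory 10 (1983), 61--63.
\bibitem{Ka} G.~Kasparov: Equivariant $KK$-theory and the Novikov conjecture. Invent. Math. 91 (1988), 147--201.
\bibitem{Ki} E.~Kirchberg: Central sequences in \cstar-algebras and strongly purely infinite algebras. Operator Algebras: The Abel Symposium 2004, 175--231.
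\bibitem{KR} E.~Kirchberg, M.~R{\o}rdam: When central sequence \cstar-algebras have characters. Int. J. Math. 26 (2015).
\bibitem{KN} J.~Kranz, S.~Nishikawa: Equivariant $KK$-theory of Bernoulli shifts on \cstar-algebras with approximately inner flip. arXiv:2210.00061.
\bibitem{Lo} T.~Loring: Lifting Solutions to Perturbing Problems in \cstar-Algebras. Amer. Math. Soc. (1997).
\bibitem{MS} H.~Matui, Y.~Sato: $\CZ$-stability of crossed products by strongly outer actions II. Amer. J. Math. 136 (2014), 1441--1497.
\bibitem{Sc} C.~Schafhauser: A new proof of the Tikuisis--White--Winter theorem. J. reine angew. Math. 759 (2020), 291--304.
\bibitem{Sk} G.~Skandalis: Some remarks on Kasparov theory. J. Funct. Anal. 56 (1984), 337--347.
\bibitem{S1} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems. Trans. Amer. Math. Soc. 370 (2018), 99--130; corrigendum, 373 (2020), 7527--7531.
\bibitem{S2} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, II. J. Noncommut. Geom. 12 (2018), 369--406.
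\bibitem{S3} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems, III. Adv. Math. 316 (2017), 356--380.
\bibitem{S6} G.~Szab\'o: Equivariant Kirchberg--Phillips-type absorption for amenable group actions. Comm. Math. Phys. 361 (2018), 1115--1154.
\bibitem{S4} G.~Szab\'o: Rokhlin dimension: absorption of model actions. Anal. PDE 12 (2019); arXiv:1804.04411.
\bibitem{S5} G.~Szab\'o: Equivariant property (SI) revisited. Anal. PDE 14 (2021), 1199--1232.
\bibitem{SWZ} G.~Szab\'o, J.~Wu, J.~Zacharias: Rokhlin dimension for actions of residually finite groups. Ergodic Theory Dynam. Systems 39 (2019), 2248--2304.
\bibitem{Tu} J.-L.~Tu: La conjecture de Baum--Connes pour les feuilletages moyennables. $K$-Theory 17 (1999), 215--264.
\bibitem{Vo} D.~Voiculescu: A non-commutative Weyl--von Neumann theorem. Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.
\bibitem{Wi} W.~Winter: Strongly self-absorbing \cstar-algebras are $\CZ$-stable. J. Noncommut. Geom. 5 (2011), 253--264.
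\bibitem{WZ} W.~Winter, J.~Zacharias: Completely positive maps of order zero. M\"unster J. Math. 2 (2009), 311--324.
\end{thebibliography}

\end{document}
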